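\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\length}{length}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textsc{A Short Proof of the Limit Law\\ for the Nodal Length\\ of Arithmetic Random Waves}}
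\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arithmetic random waves are Gaussian random elements of the Laplace eigenspaces of the
flat two-dimensional torus. Marinucci, Peccati, Rossi and Wigman showed that their
normalised nodal length has non-Gaussian limit laws, governed by the directions of the
lattice points on a circle. We give a short proof of this theorem from textbook facts.
The variance asymptotics of Krishnapur, Kurlberg and Wigman, on which the original
proof rests, are obtained along the way.

The argument has two parts. The leading term of the length is read off from the Taylor
expansion of its mean in the variances of the Fourier coefficients. For the remainder,
the divergence theorem writes the length as the integral of a square-integrable function
of the field and its derivatives, so that a single Gaussian correlation inequality and an
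elementary count of lattice points suffice.

\smallskip
\noindent\textbf{Keywords and Phrases:} Arithmetic Random Waves, Nodal Length,
Non-Central Limit Theorem, Divergence Theorem, Spectral Correlations.

\smallskip
\noindent\textbf{AMS Classification:} 60G60, 60F05, 60D05, 35P20, 11B30
\end{abstract}

\section{Introduction and main results}

\subsection{Arithmetic random waves}

The positive eigenvalues of $-\Delta$ on the torus $\Tb=\R^2/\Z^2$ are the numbers
$E_n=4\pi^2n$, where $n$ runs over the set $S$ of positive integers that are sums of two
squares. For $n\in S$ put
\[
\Lambda_n=\{\lambda\in\Z^2:|\lambda|^2=n\},\qquad \Nc_n=|\Lambda_n|,\qquad
e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}.
\]
The \emph{arithmetic random wave} of energy $E_n$ is the stationary real Gaussian field
\[
T_n(x)=\frac1{\sqrt{\Nc_n}}\sum_{\lambda\in\Lambda_n}a_\lambda e_\lambda(x),\qquad x\in\Tb .
\]
Here the $a_\lambda$ are standard complex Gaussian variables, with $\E|a_\lambda|^2=1$,
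independent apart from the relations $a_{-\lambda}=\overline{a_\lambda}$.

\subsection{Nodal length: mean and variance}

Let $\Lc_n=\length(T_n^{-1}\{0\})$. Write $\lambda=\sqrt n\,(\cos\theta_\lambda,\sin\theta_\lambda)$
with $0\le\theta_\lambda<2\pi$, and set
\begin{equation}\label{e:constants}
\eta_n=\frac1{\Nc_n}\sum_{\lambda\in\Lambda_n}\cos4\theta_\lambda,\qquad
\ell_n=\frac{\sqrt{E_n}}{2\sqrt2},\qquad
\sigma_n=\frac{\ell_n}{8\Nc_n}=\sqrt{\frac{E_n}{512\,\Nc_n^2}}.
\end{equation}
The number $\eta_n$ is the Fourier coefficient usually denoted by $\widehat{\mu_n}(4)$,
where $\mu_n$ is the uniform probability measure on $\Lambda_n/\sqrt n$.

Rudnick and Wigman \cite{RW} found that $\E[\Lc_n]=\ell_n$. Krishnapur, Kurlberg and
Wigman \cite{KKW} proved that $\Var(\Lc_n)\sim(1+\eta_n^2)\sigma_n^2$ as $\Nc_n\to\infty$.
The absence of a term of order $E_n/\Nc_n$ is an instance of Berry's cancellation \cite{Be}.
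They also showed that $|\eta_n|$ can approach any point of $[0,1]$ while $\Nc_n\to\infty$.
Their proof of the variance formula combines a detailed analysis of the two-point Kac--Rice
density with a theorem of Bourgain: the number of $6$-tuples in $\Lambda_n$ with sum zero is
$o(\Nc_n^4)$. This bound was improved to $O(\Nc_n^{7/2})$ by Bombieri and Bourgain \cite{BB},
using the Szemer\'edi--Trotter theorem, to $O_\varepsilon(\Nc_n^{3+\varepsilon})$ by Cushman,
Demeter and Wu \cite{CDW}, and to $O(\Nc_n^3)$ by Xie and Zhang \cite{XZ}.
None of these results is assumed below.

\subsection{Statement of the main results}

Let $X_1,X_2$ be independent standard Gaussian variables. For $n\in S$ and $\eta\in[0,1]$ define
\[
\widetilde\Lc_n=\frac{\Lc_n-\E[\Lc_n]}{\sqrt{\Var(\Lc_n)}},\qquad
\Mc_\eta=\frac{2-(1+\eta)X_1^2-(1-\eta)X_2^2}{2\sqrt{1+\eta^2}} .
\]
Our purpose is to give a simple proof of the following result of Marinucci, Peccati, Rossi
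and Wigman \cite[Theorem 1.1]{MPRW}.

\begin{theorem}\label{t:main}
If $n_j\in S$, $\Nc_{n_j}\to\infty$ and $|\eta_{n_j}|\to\eta\in[0,1]$, then
$\widetilde\Lc_{n_j}$ converges in distribution to $\Mc_\eta$.
\end{theorem}

The proof also shows that
\begin{equation}\label{e:variance}
\Var(\Lc_n)=\frac{E_n}{512\,\Nc_n^2}\Big(1+\eta_n^2+O\big(\Nc_n^{-1/2}\big)\Big).
\end{equation}
The coupled form of the theorem, \cite[Theorem 1.2]{MPRW}, is a formal consequence.

\begin{corollary}\label{c:coupling}
The variables $\widetilde\Lc_n$ and $\Mc_{|\eta_n|}$, $n\in S$, can be realised on one
probability space so that $\widetilde\Lc_n-\Mc_{|\eta_n|}\to0$ almost surely and in $L^p$,
$0<p\le2$, as $\Nc_n\to\infty$.
\end{corollary}

\subsection{On the proofs of the main results}

In \cite{MPRW} the Wiener chaos expansion of $\Lc_n$ is computed from the formal identity
$\Lc_n=\int_\Tb\delta_0(T_n)|\nabla T_n|$. The fourth component is evaluated term by term,
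and the higher ones are discarded by comparison with \cite{KKW}. Stecconi and Todino \cite{ST}
have since simplified the expansion.

The work closest to ours is that of Peccati and Rossi \cite{PR}, who bound the higher
components directly, building on \cite{KKW,DNPR}. They cut the torus into squares of the size
of a wavelength and separate singular from non-singular pairs of squares. The former require
a two-point Kac--Rice estimate and the latter a summation of the chaos series. They then
invoke \cite{BB}.

We keep the division into a fourth-order term and a remainder. In substance, the statements
of Propositions \ref{p:low} and \ref{p:high} below are those of \cite{MPRW} and \cite{PR}
respectively. The simplification lies in their proofs, at three places.

\smallskip
\emph{(i) The leading term.} By symmetry, the part of $\Lc_n$ of order at most five is a
quadratic polynomial in the $|a_\lambda|^2$. Its coefficients are derivatives of the mean length
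with respect to the variances of the $a_\lambda$, so they come from the Taylor expansion of a
square root. No Hermite coefficient has to be computed. The device of differentiating an exact
mean in these variances also appears in the preprint \cite{SO}, for Lipschitz--Killing
curvatures, and we claim no novelty for it.

\smallskip
\emph{(ii) The remainder.} Singular squares arise because $\delta_0$ is not square-integrable.
We use instead a closed formula for the length, a special case of those of Angst and Poly
\cite{AP}, who also noted that such formulae yield moment bounds; see also Jubin \cite{Ju}.
Its integrand is square-integrable. Hence a standard correlation inequality, a form of
Arcones' lemma \cite[Lemma 1]{Ar}, applies to \emph{every} pair of points of the torus and to all
the higher chaoses at once. The decomposition into squares and the two-point Kac--Rice formula
are no longer needed. This is the main point of the paper, and we are not aware of an earlier
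use of the closed formula for this purpose.

\smallskip
\emph{(iii) The lattice points.} The bound of \cite{BB} follows by one application of the
Cauchy--Schwarz inequality from the fact that triples with the same sum interlace. The use of
interlacing and of blocks of consecutive points in this problem is due to Cushman, Demeter and
Wu \cite{CDW}. Our count is a stripped-down version of theirs, which needs neither incidence
theorems nor their iteration.

\smallskip
Apart from calculus and basic probability, we quote only the orthogonality and completeness of
Hermite polynomials, the Kac--Rice formula \eqref{e:KR} for the mean, the Lindeberg--Feller
theorem and Karamata's inequality.

\subsection{Plan of the paper}

Theorem \ref{t:main} and Corollary \ref{c:coupling} are deduced in \S\ref{s:main} from two
propositions, which are proved in \S\ref{s:low} and \S\ref{s:high}. The count of lattice points
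is carried out in \S\ref{s:six}. We write $A\ll B$ when $A\le cB$ with an absolute constant $c$.

\section{Proofs of the main results}\label{s:main}

\subsection{Notation and Wiener chaos}

Let $\Lambda_n^+=\{\lambda\in\Lambda_n:\theta_\lambda<\pi\}$ and $m=|\Lambda_n^+|=\Nc_n/2$.
From now on, sums and products over $\lambda$ or $\tau$ run over $\Lambda_n^+$. The set
$\Lambda_n$ is invariant under a quarter turn and under reflection in the horizontal axis, so
\begin{equation}\label{e:sym}
\sum_\lambda e^{2i\theta_\lambda}=0,\qquad \frac1m\sum_\lambda e^{4i\theta_\lambda}=\eta_n .
\end{equation}
A chord that is not a diameter is determined by its midpoint. This gives the fact familiar
from Zygmund's work \cite{Zy}:
\begin{equation}\label{e:chord}
\text{up to order, a nonzero vector is a sum of two points of $\Lambda_n$ in at most one way.}
\end{equation}

The variables $\xi_\lambda=|a_\lambda|^2$, $\lambda\in\Lambda_n^+$, are independent and
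exponential, with $\E[\xi_\lambda^k]=k!$. Introduce the Laguerre polynomials
\[
Y_\lambda=\xi_\lambda-1,\qquad V_\lambda=\tfrac12\xi_\lambda^2-2\xi_\lambda+1 .
\]
Then $1,Y_\lambda,V_\lambda$ are orthonormal. Consequently the family
\begin{equation}\label{e:basis}
1,\qquad Y_\lambda,\qquad V_\lambda,\qquad Y_\lambda Y_\tau\quad(\text{unordered pairs }\lambda\ne\tau)
\end{equation}
is an orthonormal basis of the polynomials of degree at most two in the $\xi_\lambda$.

Let $\Pi$ be the orthogonal projection of $L^2(\Pb)$ onto the finite-dimensional space of
polynomials of degree at most five in the real and imaginary parts of the $a_\lambda$,
$\lambda\in\Lambda_n^+$. This space is the sum of the Wiener chaoses of orders $0,\dots,5$.
Lemma \ref{l:formula}, whose proof uses only \eqref{e:sym}, shows that $\Lc_n\in L^2(\Pb)$ and
that almost surely $0$ is a regular value of $T_n$.

\subsection{Proof of Theorem \ref{t:main}}

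The first proposition identifies $\Pi\Lc_n$, and the second bounds what is left.

\begin{proposition}\label{p:low}
Let $k_{\lambda\tau}=\cos(2\theta_\lambda-2\theta_\tau)$. For every $n\in S$,
\[
\Pi\Lc_n=\ell_n+\sigma_nQ_n,\qquad\text{where}\qquad
Q_n=-\frac1m\Big(\sum_{\lambda\ne\tau}k_{\lambda\tau}Y_\lambda Y_\tau+\sum_\lambda V_\lambda\Big)
\]
and the first sum is over ordered pairs.
\end{proposition}

\begin{proposition}\label{p:high}
For every $n\in S$ we have $\E[(\Lc_n-\Pi\Lc_n)^2]\ll\ell_n^2\,m^{-5/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main} assuming Propositions \ref{p:low} and \ref{p:high}]
Since $\sigma_n=\ell_n/(16m)$, the propositions give
\begin{equation}\label{e:split}
\frac{\Lc_n-\ell_n}{\sigma_n}=Q_n+\varepsilon_n,\qquad \E[\varepsilon_n^2]\ll m^{-1/2},
\end{equation}
where $Q_n$ and $\varepsilon_n$ are centred and orthogonal. By the orthonormality of
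\eqref{e:basis}, the identity $2k_{\lambda\tau}^2=1+\cos(4\theta_\lambda-4\theta_\tau)$ and \eqref{e:sym},
\[
\E[Q_n^2]=\frac1{m^2}\Big(2\sum_{\lambda\ne\tau}k_{\lambda\tau}^2+m\Big)=1+\eta_n^2-\frac1m .
\]
This proves \eqref{e:variance}. Next, completing the square,
\[
Q_n=1-|Z_n|^2+\frac1m\sum_\lambda(Y_\lambda^2-V_\lambda-1),\qquad
Z_n=\frac1{\sqrt m}\sum_\lambda Y_\lambda\,(\cos2\theta_\lambda,\sin2\theta_\lambda).
\]
The last term of $Q_n$ is an average of centred i.i.d.\ variables, and tends to $0$ in $L^2$
as $m\to\infty$. By \eqref{e:sym}, the covariance matrix of $Z_n$ is
$\frac12\operatorname{diag}(1+\eta_n,1-\eta_n)$. Exchange the two coordinates of $Z_n$ whenever
$\eta_n<0$. This leaves $|Z_n|$ unchanged, and the covariance matrix now tends to
$\frac12\operatorname{diag}(1+\eta,1-\eta)$ along $\{n_j\}$.

The summands of $Z_n$ are independent and centred, and their third absolute moments add up to
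$O(m^{-1/2})$. The Lindeberg--Feller theorem \cite[Proposition 2.27]{vdV}, which allows a
singular limiting covariance, therefore gives
\[
Q_{n_j}\stackrel{\rm d}{\longrightarrow}1-\frac{1+\eta}2X_1^2-\frac{1-\eta}2X_2^2
=\sqrt{1+\eta^2}\,\Mc_\eta .
\]
The theorem follows from \eqref{e:split}, \eqref{e:variance} and Slutsky's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:coupling}]
Realise each variable as its quantile function on $(0,1)$ with Lebesgue measure. Every sequence
with $\Nc_n\to\infty$ has a subsequence along which $|\eta_n|$ tends to some $\eta$. Along it,
both $\widetilde\Lc_n$ and $\Mc_{|\eta_n|}$ converge in distribution to $\Mc_\eta$. The support of
$\Mc_\eta$ is an interval, so its quantile function is continuous, and both convergences hold at
every point of $(0,1)$. They also hold in $L^2$, because all these functions have norm one.
As the initial sequence was arbitrary, $\widetilde\Lc_n-\Mc_{|\eta_n|}\to0$ everywhere and in $L^2$.
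\end{proof}

\section{Proof of Proposition \ref{p:low}: explicit formula for $\Pi\Lc_n$}\label{s:low}

Throughout this section $n$ is fixed.

\subsection{Preliminary results}

\begin{lemma}\label{l:invariance}
$\Pi\Lc_n$ is a polynomial of degree at most two in the $\xi_\lambda$.
\end{lemma}

\begin{proof}
The substitutions $a_\lambda\mapsto-a_\lambda$ and $a_\lambda\mapsto e_\lambda(y)a_\lambda$,
$y\in\Tb$, are linear and preserve the law of the coefficients, so they commute with $\Pi$.
They turn $T_n$ into $-T_n$ and $T_n(\cdot+y)$. Thus they fix $\Lc_n$, and hence $\Pi\Lc_n$.

Expand $\Pi\Lc_n$ in the linearly independent monomials $a_{\lambda_1}\cdots a_{\lambda_q}$, where
$q\le5$ and $\lambda_1,\dots,\lambda_q\in\Lambda_n$. The substitutions multiply such a monomial by
$(-1)^q$ and by $e_{\lambda_1+\dots+\lambda_q}(y)$. So only monomials with $q\in\{0,2,4\}$ and
$\lambda_1+\dots+\lambda_q=0$ occur. By \eqref{e:chord} their frequencies split into opposite pairs,
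and $a_\lambda a_{-\lambda}=\xi_\lambda$.
\end{proof}

For $t=(t_\lambda)_{\lambda\in\Lambda_n^+}$ with $|t_\lambda|<1/4$, let $\E_t$ denote expectation
when the $a_\lambda$, $\lambda\in\Lambda_n^+$, are independent circular complex Gaussians with
variances $1+t_\lambda$. This law is equivalent to the original one, and $T_n$ is still stationary under it.

\begin{lemma}\label{l:mean}
As $t\to0$,
\[
\E_t[\Lc_n]=\ell_n-\frac{\sigma_n}m\sum_{\lambda,\tau}k_{\lambda\tau}t_\lambda t_\tau+O(|t|^3).
\]
\end{lemma}

\begin{proof}
Let $f$ be a smooth centred stationary Gaussian field on $\Tb$, of positive variance, for which
$0$ is almost surely a regular value. Then $f(0)$ and $\nabla f(0)$ are independent, and the
Kac--Rice formula \cite[Theorem 6.8]{AW} reads
\begin{equation}\label{e:KR}
\E\big[\length(f^{-1}\{0\})\big]=\frac{\E|\nabla f(0)|}{\sqrt{2\pi\Var f(0)}}
=\frac1{4\pi}\int_0^{2\pi}\sqrt{\frac{\Var\partial_\phi f(0)}{\Var f(0)}}\,d\phi .
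\end{equation}
Here $\partial_\phi$ is the derivative in the direction $(\cos\phi,\sin\phi)$. The second equality
uses $|\nabla f|=\frac14\int_0^{2\pi}|\partial_\phi f|\,d\phi$ and $\E|X_1|=\sqrt{2/\pi}$.

For $f=T_n$ under $\E_t$, by \eqref{e:sym} the ratio of the variances is
\[
E_n\,\frac{\sum_\lambda(1+t_\lambda)\cos^2(\theta_\lambda-\phi)}{\sum_\lambda(1+t_\lambda)}
=\frac{E_n}2\big(1+\re(ze^{-2i\phi})\big),\qquad
z=\frac{\sum_\lambda t_\lambda e^{2i\theta_\lambda}}{m+\sum_\lambda t_\lambda}.
\]
Since $\sqrt{1+s}=1+s/2-s^2/8+O(|s|^3)$, we obtain
\begin{equation}\label{e:ellipse}
\E_t[\Lc_n]=\frac{\ell_n}{2\pi}\int_0^{2\pi}\sqrt{1+|z|\cos\phi}\;d\phi
=\ell_n\Big(1-\frac{|z|^2}{16}+O(|z|^3)\Big).
\end{equation}
Finally, $|z|^2=m^{-2}\sum_{\lambda,\tau}k_{\lambda\tau}t_\lambda t_\tau+O(|t|^3)$ and $\sigma_n=\ell_n/(16m)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:low}: comparing coefficients}

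Taking the ratio of the Gaussian densities, we have $\E_t[\Lc_n]=\E[\Lc_nJ_t]$, where
\[
J_t=\prod_\lambda\frac1{1+t_\lambda}\exp\Big(\frac{t_\lambda\xi_\lambda}{1+t_\lambda}\Big)
=\prod_\lambda\big(1+t_\lambda Y_\lambda+t_\lambda^2V_\lambda+\cdots\big).
\]
Each $t$-derivative of $J_t$ is bounded, uniformly for $|t_\lambda|<1/4$, by a polynomial in the
$\xi_\lambda$ times $\exp(\frac15\sum_\lambda\xi_\lambda)$. This bound and $\Lc_n$ are both in
$L^2(\Pb)$, so we may differentiate under the expectation. Comparing Taylor coefficients with
Lemma \ref{l:mean} gives
\[
\E[\Lc_n]=\ell_n,\qquad \E[\Lc_nY_\lambda]=0,\qquad \E[\Lc_nV_\lambda]=-\frac{\sigma_n}m,\qquad
\E[\Lc_nY_\lambda Y_\tau]=-\frac{2\sigma_n}mk_{\lambda\tau}\quad(\lambda\ne\tau).
\]
By Lemma \ref{l:invariance}, $\Pi\Lc_n$ lies in the span of the orthonormal family \eqref{e:basis}.
That family lies in the range of $\Pi$, so the numbers just computed are the coordinates of
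$\Pi\Lc_n$. \qed

\begin{remark}[On Berry's cancellation]
In \eqref{e:ellipse} the mean length depends only on the anisotropy $|z|$ of the spectrum, and is
largest at $z=0$. This is why no term linear in the $Y_\lambda$ appears. It also explains why the
limit laws are bounded above.
\end{remark}

\section{Proof of Proposition \ref{p:high}: $\Pi\Lc_n$ dominates $\Lc_n$}\label{s:high}

\subsection{A square-integrable formula for the nodal length}

For a \emph{multiplier} $p:\Lambda_n^+\to\C$ put
$T^p(x)=\sqrt{2/m}\,\re\sum_\lambda p(\lambda)a_\lambda e_\lambda(x)$. Then
\begin{equation}\label{e:cov}
\E[T^p(x)T^q(y)]=\frac1m\re\sum_\lambda p(\lambda)\overline{q(\lambda)}\,e_\lambda(x-y).
\end{equation}
Let $u$, $v_1$, $v_2$, $w_\pm$ be the fields with the respective multipliers
\[
1,\qquad i\sqrt2\cos\theta_\lambda,\qquad i\sqrt2\sin\theta_\lambda,\qquad
\cos2\theta_\lambda\pm\sin2\theta_\lambda ,
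\]
all of modulus at most $\sqrt2$. Thus $u=T_n$. Write $v=(v_1,v_2)$. By \eqref{e:cov} and
\eqref{e:sym}, for each $x$ and each choice of sign,
\[
U_\pm(x)=\big(u(x),v(x),w_\pm(x)\big)
\]
is a standard Gaussian vector in $\R^4$. (The correlation between $w_+$ and $w_-$ will play no role.)

Put $\kappa=\sqrt{E_n/2}=2\ell_n$. Differentiation in $x_1$ or $x_2$ multiplies a multiplier by
$i\sqrt2\kappa\cos\theta_\lambda$ or $i\sqrt2\kappa\sin\theta_\lambda$. By the double angle formulae,
the gradient of $u$ and the Jacobian matrix of $v$ are
\begin{equation}\label{e:deriv}
\nabla u=\kappa v,\qquad Dv=-\kappa(uI+W),
\end{equation}
where
\[
W=w_+A_++w_-A_-,\qquad A_\pm=\frac12\begin{pmatrix}1&\pm1\\ \pm1&-1\end{pmatrix}.
\]
Define two functions on $\R\times\R^2\times\R$ by
\[
F_\pm(u,v,w)=\frac{|u|}R-\sgn(u)\,\frac{w\,\langle A_\pm v,v\rangle}{R^3},\qquad R=\sqrt{u^2+|v|^2}.
\]
Let $\gamma$ be the standard Gaussian measure on $\R^4$. Under $\gamma$, the variable $R$ is the norm
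of a \emph{three}-dimensional standard Gaussian vector, so $\int R^{-2}d\gamma=1$. It is independent
of $w$, and $|F_\pm|\le1+|w|/R$. Therefore
\begin{equation}\label{e:L2}
\|F_\pm\|_{L^2(\gamma)}\le2 .
\end{equation}

\begin{lemma}[cf.\ \cite{AP,Ju}]\label{l:formula}
Almost surely, $0$ is a regular value of $T_n$ and
\[
\Lc_n=\ell_n\int_\Tb\big(F_+(U_+(x))+F_-(U_-(x))\big)\,dx .
\]
In particular, $\Lc_n\in L^2(\Pb)$.
\end{lemma}

\begin{proof}
The function $R(x)=|(u(x),v(x))|$ is Lipschitz. As $\Tb$ is two-dimensional, a zero of $R$ would force
$\int_\Tb R^{-2}dx=\infty$. But this integral has mean $1$. So almost surely $R$ has no zero, which
means that $0$ is a regular value of $u$.

The vector field $v/R$ is then smooth on $\Tb$. On the nodal line it is the unit normal pointing into
$\{u>0\}$. The divergence theorem on $\{u>0\}$ and on $\{u<0\}$ gives
\[
2\Lc_n=-\int_\Tb\sgn(u)\dv(v/R)\,dx .
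\]
By \eqref{e:deriv} we have $\dv v=-2\kappa u$ and $R\,\nabla R=u\nabla u+(Dv)v=-\kappa Wv$. Hence
\[
\dv(v/R)=-\kappa\Big(\frac{2u}R-\frac{\langle Wv,v\rangle}{R^3}\Big),
\]
and the formula follows. The last assertion is a consequence of \eqref{e:L2} and Minkowski's inequality.
\end{proof}

\subsection{Auxiliary results}

\begin{lemma}[{cf.\ \cite[Lemma 1]{Ar}}]\label{l:arcones}
Let $U,U'$ be jointly Gaussian vectors, each of law $\gamma$, and let $\rho$ be the operator norm of the
matrix $(\E[U_jU'_k])_{j,k}$. If $G\in L^2(\gamma)$ is orthogonal to all polynomials of degree at most five, then
\[
|\E[G(U)G(U')]|\le\rho^6\,\|G\|_{L^2(\gamma)}^2 .
\]
\end{lemma}

\begin{proof}
By the singular value decomposition, we may apply orthogonal maps to $U$ and to $U'$ so that the matrix
becomes diagonal, with entries $0\le\rho_j\le\rho\le1$. This replaces the two copies of $G$ by functions
$G_1,G_2$ with the same norm as $G$, still orthogonal to the polynomials of degree at most five.
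The pairs $(U_j,U_j')$ are now independent. So the orthonormal Hermite basis $\{h_\alpha\}$ of
$L^2(\gamma)$ satisfies
\[
\E[h_\alpha(U)h_\beta(U')]=\delta_{\alpha\beta}\prod_j\rho_j^{\alpha_j}.
\]
Only indices with $|\alpha|\ge6$ occur in the expansions of $G_1$ and $G_2$, and for these the product is
at most $\rho^6$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The next estimate is that of \cite{BB}. We prove it in \S\ref{s:six}.

\begin{lemma}\label{l:six}
For any complex numbers $c_\lambda$ with $|c_\lambda|\le1$,
\[
\int_\Tb\Big|\sum_\lambda c_\lambda e_\lambda(x)\Big|^6dx\ll m^{7/2}.
\]
\end{lemma}

\subsection{Proof of Proposition \ref{p:high} assuming Lemma \ref{l:six}}

Write $F_\pm=P_\pm+G_\pm$, where $P_\pm$ is the projection of $F_\pm$ in $L^2(\gamma)$ onto the
polynomials of degree at most five. By \eqref{e:L2}, $\|G_\pm\|_{L^2(\gamma)}\le2$.

Fix $x$ and a sign. The coordinates of $U_\pm(x)$ are orthonormal linear forms in the real and imaginary
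parts of the $a_\lambda$. So $P_\pm(U_\pm(x))$ lies in the range of $\Pi$. Complete these four forms to an
orthonormal basis of all linear forms. The added forms are independent of $U_\pm(x)$, which shows that
$G_\pm(U_\pm(x))$ is orthogonal to the range of $\Pi$. By Lemma \ref{l:formula} and Fubini's theorem,
\[
\Lc_n-\Pi\Lc_n=\ell_n\int_\Tb G_+(U_+(x))\,dx+\ell_n\int_\Tb G_-(U_-(x))\,dx .
\]
Let $C_\pm(x-y)$ be the $4\times4$ matrix of covariances between $U_\pm(x)$ and $U_\pm(y)$. By
\eqref{e:cov}, every entry of $C_\pm$ has the form $\frac2m\re\sum_\lambda c_\lambda e_\lambda$ with
$|c_\lambda|\le1$. The operator norm is at most the sum of the moduli of the entries, so
Lemmas \ref{l:arcones} and \ref{l:six} give
\begin{align*}
\E\Big[\Big(\int_\Tb G_\pm(U_\pm(x))\,dx\Big)^2\Big]
&=\int_\Tb\int_\Tb\E\big[G_\pm(U_\pm(x))\,G_\pm(U_\pm(y))\big]\,dx\,dy\\
&\le4\int_\Tb\|C_\pm(x)\|^6\,dx\ll m^{-6}\,m^{7/2}=m^{-5/2}.
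\end{align*}
This proves the proposition. \qed

\section{Proof of Lemma \ref{l:six}: counting triples with equal sums}\label{s:six}

The set $\Lambda_n^+$ lies on the graph of the strictly concave function $g(b)=\sqrt{n-b^2}$. Write its
points as $\lambda(b)=(b,g(b))$, where $b$ runs over a set $B$ of $m$ integers. For $s\in\Z^2$ let
\[
\Omega(s)=\big\{\mathbf b=(b_1,b_2,b_3)\in B^3:\ b_1\le b_2\le b_3,\ \
\lambda(b_1)+\lambda(b_2)+\lambda(b_3)=s\big\}.
\]
The $s$-th Fourier coefficient of $(\sum_\lambda c_\lambda e_\lambda)^3$ has modulus at most
$6|\Omega(s)|$. By Parseval's identity it suffices to show that $\sum_s|\Omega(s)|^2\ll m^{7/2}$.

\begin{lemma}[{Interlacing, cf.\ \cite[\S2.1]{CDW}}]\label{l:interlace}
If $\mathbf b\ne\mathbf b'$ both belong to $\Omega(s)$, then $(b_1'-b_1)(b_3'-b_3)>0$ and $b_2\ne b_2'$.
\end{lemma}

\begin{proof}
Karamata's inequality \cite{Ka} for triples says the following. If $g$ is strictly concave, and
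$\mathbf b\ne\mathbf b'$ are non-decreasing triples with $\sum b_i=\sum b_i'$, $b_1\le b_1'$ and
$b_3\ge b_3'$, then $\sum g(b_i)<\sum g(b_i')$. If the product in the lemma were not positive, these
hypotheses would hold, possibly after exchanging $\mathbf b$ and $\mathbf b'$. But both sums of values of
$g$ equal the second coordinate of $s$. So the product is positive, and then
$b_2-b_2'=(b_1'-b_1)+(b_3'-b_3)\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:six}]
Let $K=\lceil\sqrt m\,\rceil$. Cut $B$ into at most $K$ blocks of at most $K$ consecutive elements, and
number the blocks from left to right. Label a triple $\mathbf b$ by the sum of the block numbers of $b_1$
and $b_3$. There are fewer than $2K$ labels. Applying the Cauchy--Schwarz inequality for each $s$, we get
\[
\sum_s|\Omega(s)|^2\le2K\,H,
\]
where $H$ counts the ordered pairs $(\mathbf b,\mathbf b')$ that lie in a common $\Omega(s)$ and have the same label.

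At most $m^3$ of these pairs have $\mathbf b=\mathbf b'$. In any other pair, $b_1'-b_1$ and $b_3'-b_3$ have
the same sign, by Lemma \ref{l:interlace}. Equality of the labels then forces $b_1,b_1'$ to share a block,
and likewise $b_3,b_3'$. This leaves at most $(mK)^2$ choices for $(b_1,b_1',b_3,b_3')$. Each choice determines
the vector $\lambda(b_2)+(-\lambda(b_2'))$. It is nonzero by Lemma \ref{l:interlace}, so \eqref{e:chord} leaves
at most two choices for $(b_2,b_2')$. Altogether,
\[
\sum_s|\Omega(s)|^2\le2K\,(m^3+2m^2K^2)\ll m^{7/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{MPRW}

\bibitem[AP]{AP} Angst, J.; Poly, G. (2020) On the absolute continuity of random nodal volumes,
\emph{Annals of Probability}, 48, 2145--2175. arXiv:1811.04795.

\bibitem[Ar]{Ar} Arcones, M. A. (1994) Limit theorems for nonlinear functionals of a stationary Gaussian
sequence of vectors, \emph{Annals of Probability}, 22, 2242--2274.

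\bibitem[AW]{AW} Aza\"is, J.-M.; Wschebor, M. (2009) \emph{Level Sets and Extrema of Random Processes and
Fields}. Wiley.

\bibitem[Be]{Be} Berry, M. V. (2002) Statistics of nodal lines and points in chaotic quantum billiards:
perimeter corrections, fluctuations, curvature, \emph{Journal of Physics A}, 35, 3025--3038.

\bibitem[BB]{BB} Bombieri, E.; Bourgain, J. (2015) A problem on sums of two squares,
\emph{International Mathematics Research Notices}, no. 11, 3343--3407.

\bibitem[CDW]{CDW} Cushman, A.; Demeter, C.; Wu, S. (2026) Near optimal three-fold additive energy bound
for points on convex curves, arXiv:2608.12316.

\bibitem[DNPR]{DNPR} Dalmao, F.; Nourdin, I.; Peccati, G.; Rossi, M. (2019) Phase singularities in complex
arithmetic random waves, \emph{Electronic Journal of Probability}, 24.

\bibitem[Ju]{Ju} Jubin, B. (2019) Intrinsic volumes of sublevel sets, arXiv:1903.01592.

\bibitem[Ka]{Ka} Karamata, J. (1932) Sur une in\'egalit\'e relative aux fonctions convexes,
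\emph{Publications Math\'ematiques de l'Universit\'e de Belgrade}, 1, 145--148.

\bibitem[KKW]{KKW} Krishnapur, M.; Kurlberg, P.; Wigman, I. (2013) Nodal length fluctuations for arithmetic
random waves, \emph{Annals of Mathematics} (2), 177, 699--737.

\bibitem[MPRW]{MPRW} Marinucci, D.; Peccati, G.; Rossi, M.; Wigman, I. (2016) Non-universality of nodal
length distribution for arithmetic random waves, \emph{Geometric and Functional Analysis}, 26, 926--960.

\bibitem[PR]{PR} Peccati, G.; Rossi, M. (2017) Quantitative limit theorems for local functionals of
arithmetic random waves, arXiv:1702.03765.

\bibitem[RW]{RW} Rudnick, Z.; Wigman, I. (2008) On the volume of nodal sets for eigenfunctions of the
Laplacian on the torus, \emph{Annales Henri Poincar\'e}, 9, 109--130.

\bibitem[SO]{SO} \emph{Second-order Gaussian kinematic formulas for random eigenfunctions} (2026),
preprint, arXiv:2612.36792.

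\bibitem[ST]{ST} Stecconi, M.; Todino, A. P. (2025) New chaos decomposition of Gaussian nodal volumes,
arXiv:2505.22350.

\bibitem[vdV]{vdV} van der Vaart, A. W. (1998) \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[XZ]{XZ} Xie, G.; Zhang, C. (2026) Sharp bounds for toral eigenfunctions and threefold additive
energy on circles, arXiv:2610.37423.

\bibitem[Zy]{Zy} Zygmund, A. (1974) On Fourier coefficients and transforms of functions of two variables,
\emph{Studia Mathematica}, 50, 189--201.

\end{thebibliography}
\end{document}
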